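\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb{C}}
\newcommand\cs{\mathrm{C}}
\newcommand\rep{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title{Sign matrices and the quantum subgroups of $SU_{-1}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of a theorem of Bichon and Yuncken: a compact quantum subgroup of $SU_{-1}(3)$ is classical, or embeds in $U_{-1}(2)$, or is a twist of a compact subgroup of $SU(3)$. We show that these conclusions hold when the quantum subgroup contains, respectively, one, two or four diagonal sign matrices.
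\end{abstract}

\maketitle

\section{Introduction}

A basic question about a compact quantum group is to describe its quantum subgroups. For the $q$-deformations of the classical groups, the answer is particularly rich at $q=-1$, where the coordinates commute up to sign. The following works are the closest to the present one.

\begin{enumerate}
\item Podle\'s \cite{po} found the compact quantum subgroups of $SU_q(2)$, the value $q=-1$ included. Hopf algebraic versions of the problem are studied by Bichon and Natale \cite{bn} and by Garc\'ia and Vallejos \cite{gv}.
\item Banica and Bichon \cite{bb} listed the quantum subgroups of $SO_{-1}(3)$. They observed that those containing the diagonal Klein group are twists of subgroups of $SO(3)$.
\item Bichon and Yuncken \cite{by} treated $SU_{-1}(3)$, by means of the representation theory of the $\cs^*$-algebra $C(SU_{-1}(3))$.
\item Bichon, Neshveyev and Yamashita described the quantum subgroups of the graded twists of classical groups by a group of prime order, first with $\cs^*$-algebras \cite{bny1} and then algebraically \cite{bny2}. Graded twists start from a central subgroup, while the twist considered here comes from a non-central one.
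\end{enumerate}

Our purpose is to give a simpler proof of the main result of \cite{by}. We write $\Gamma$ for the group of sign matrices $\diag(\pm1,\dots,\pm1)$ of determinant $1$, and $K_{-1}$ for the twist at $-1$ of a compact group $K\supset\Gamma$ (see Section 3).

\begin{theorem}[Bichon--Yuncken]\label{main}
Every non-classical compact quantum subgroup $G$ of $SU_{-1}(3)$ has at least one of the following properties.
\begin{enumerate}
\item $G\simeq K_{-1}$ for some compact group $K$ with $\Gamma\subset K\subset SU(3)$.
\item $G$ embeds as a quantum subgroup in $U_{-1}(2)$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. It uses co-amenability to embed $C(SU_{-1}(3))$ in $C(SU(3))\otimes M_4(\C)$, locates the irreducible representations by extending them to the larger algebra, and computes fusion rules through characters. It ends with a case analysis of tensor products of representations.

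We replace all these steps by one observation, Lemma \ref{key}. Let $e_i$ be the matrix that changes the sign of the $i$-th coordinate. If a product of two coordinates $u_{ik}u_{jl}$ is nonzero on $G$, then
$$e_ie_j\in G\iff e_ke_l\in G.$$
The reason is that either membership makes this product an eigenvector for a twisted adjoint action, and the eigenvalue gives the other membership. Theorem \ref{main} is then read off from the order of $\Gamma\cap G$. The lemma holds in any dimension, and it also extends the description of the irreducible quantum subgroups in \cite[Corollary 5.4]{by} from $SU_{-1}(3)$ to $SU_{-1}(p)$, for every odd prime $p$.

Two ideas come from earlier work. The first is that a quantum subgroup containing $\Gamma$ is a twist \cite{bb,by}. We include a proof of this, so that no result of these papers is assumed. The second appears in the proof of \cite[Theorem 3.6]{by}, where the elements of $\Gamma$ are found in the tensor product of an irreducible representation of maximal dimension with its dual. Our use of the adjoint action is a form of that idea which needs only one nonzero element of the algebra.

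Section 2 fixes the notation, and Section 3 contains the known facts on twisting. The new argument is in Section 4.

\section{Preliminaries}

\subsection{Compact quantum groups}
We describe a compact quantum group $G$ by its Hopf $*$-algebra of representative functions $\rep(G)$, see \cite{ks}, and we use Sweedler's notation $\Delta(a)=a_1\otimes a_2$. A quantum subgroup $G\subset H$ is given by a surjective Hopf $*$-algebra map $\rep(H)\to\rep(G)$, and $G$ is classical when $\rep(G)$ is commutative.

We need two standard facts on ordinary compact groups, both part of Tannaka--Krein duality (see e.g.\ \cite[Chapter III]{btd}).
\begin{enumerate}
\item[(a)] $\rep(SU(n))=\C[v_{ij}]/(\det v-1)$, with $v^*=v^{-1}$. Equivalently, it is the universal $*$-algebra generated by the pairwise commuting entries of a unitary matrix $v$ of determinant $1$.
\item[(b)] If $I$ is a Hopf $*$-ideal of $\rep(SU(n))$, then its zero set $K$ is a compact subgroup of $SU(n)$, and restriction of functions identifies $\rep(SU(n))/I$ with $\rep(K)$.
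\end{enumerate}

\subsection{The quantum groups $U_{-1}(n)$ and $SU_{-1}(n)$}
Our conventions are those of \cite{by}.

\begin{definition}
$\rep(U_{-1}(n))$ is the universal $*$-algebra generated by the entries of a unitary $n\times n$ matrix $u$ subject to
\begin{equation}\label{rel}
u_{ij}u_{kl}=(-1)^{\delta_{ik}+\delta_{jl}}u_{kl}u_{ij}.
\end{equation}
One obtains $\rep(SU_{-1}(n))$ by adding the relation $D=1$, where $D=\sum_{\nu\in S_n}u_{1\nu(1)}\cdots u_{n\nu(n)}$.
\end{definition}

The Hopf structure is given by $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$, $\varepsilon(u)=1$ and $S(u)=u^*$, linear maps being applied to matrices entry by entry.

Let $e_i$ be the diagonal matrix with $-1$ in position $i$ and $1$ in the other positions. In matrix form, \eqref{rel} reads
\begin{equation}\label{matrel}
u\,u_{kl}=u_{kl}\,e_k\,u\,e_l .
\end{equation}
Multiplying by $u^*$ on the left and by $e_lu^*e_k$ on the right gives $u^*u_{kl}=u_{kl}\,e_lu^*e_k$. In particular $u_{kl}$ commutes with $u_{kl}^*$.

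\subsection{Sign matrices in a quantum subgroup}
Let $G\subset SU_{-1}(n)$ be a quantum subgroup. We keep the letter $u$ for the image of $u$ in $M_n(\rep(G))$. The precise meaning of $\Gamma\cap G$ is
$$\Gamma_G=\{g\in\Gamma \mid \text{there is an algebra map } \varepsilon_g:\rep(G)\to\C \text{ with } \varepsilon_g(u)=g\}.$$
This is a subgroup of $\Gamma$, because $\varepsilon(u)=1$ and $(\varepsilon_g\otimes\varepsilon_h)\Delta(u)=gh$.

\section{2-cocycle deformations}

In this section $n=2m+1$ is odd; Theorem \ref{main} only requires $m=1$. We define $K_{-1}$ and check that the quantum subgroups containing $\Gamma$ have this form. The results are known, see \cite[Sections 4--6]{bb} and \cite[Proposition 3.1 and Section 4]{by}.

Define $t_i\in\widehat\Gamma$ by $t_i(g)=g_{ii}$. Then $t_1,\dots,t_{2m}$ is a basis of $\widehat\Gamma\simeq\mathbb Z_2^{2m}$, and $t_n=t_1\cdots t_{2m}$. The cocycle of \cite{by} is the bicharacter $\sigma$ of $\widehat\Gamma$ for which $\sigma(t_i,t_j)$, with $i,j\le 2m$, equals $-1$, $(-1)^m$ or $1$ according as $i<j$, $i=j$ or $i>j$. One finds $\sigma(t_i,t_n)=(-1)^{m-i}=-\sigma(t_n,t_i)$ for $i\le 2m$, and hence, for all $i,j\le n$,
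\begin{equation}\label{sigma}
\sigma(t_i,t_i)=(-1)^m,\qquad \sigma(t_i,t_j)=-\sigma(t_j,t_i)\quad(i\ne j).
\end{equation}

Suppose that $\Gamma\times\Gamma$ acts on a $*$-algebra $R$. The eigenspaces form a grading of $R$ by $\widehat\Gamma\times\widehat\Gamma$. The twisted $*$-algebra $R^\sigma$ is the same graded vector space, with elements written $[x]$, and with
\begin{equation}\label{twist}
[x][y]=\sigma(s,s')\sigma(t,t')[xy],\qquad [x]^*=\sigma(s,s)\sigma(t,t)[x^*]
\end{equation}
for $x$ of degree $(s,t)$ and $y$ of degree $(s',t')$. A graded $*$-algebra map remains one after twisting, and $(R^\sigma)^\sigma=R$.

For a compact group $K$ with $\Gamma\subset K\subset SU(n)$, the group $\Gamma\times\Gamma$ acts on $\rep(K)$ by the translations $v\mapsto gvh$. With the coalgebra structure unchanged, and the antipode $[x]\mapsto\sigma(s,s)\sigma(t,t)[S(x)]$, the $*$-algebra $\rep(K)^\sigma$ is the usual 2-cocycle deformation \cite{do} of the Hopf $*$-algebra $\rep(K)$. By definition,
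$$\rep(K_{-1})=\rep(K)^\sigma .$$
The group $\Gamma\times\Gamma$ also acts on $\rep(SU_{-1}(n))$, by $u\mapsto guh$. Both $u_{ij}$ and $v_{ij}$ have degree $(t_i,t_j)$.

\begin{lemma}\label{iso}
The assignment $u\mapsto[v]$ defines an isomorphism $\rep(SU_{-1}(n))\simeq\rep(SU(n))^\sigma$ of Hopf $*$-algebras, which preserves the gradings.
\end{lemma}

\begin{proof}
Let $R$ be as above, and let $w\in M_n(R)$ have entries $w_{ij}$ of degree $(t_i,t_j)$. Put $c_{ij}=(-1)^m\sigma(t_i,t_j)$, so that $c_{ii}=1$. From \eqref{sigma} and \eqref{twist} we get $[w_{ij}]^*=[w_{ij}^*]$ and
\begin{gather*}
([w][w]^*)_{ij}=c_{ij}[(ww^*)_{ij}],\qquad ([w]^*[w])_{ij}=c_{ij}[(w^*w)_{ij}],\\
[w_{ij}][w_{kl}]-(-1)^{\delta_{ik}+\delta_{jl}}[w_{kl}][w_{ij}]=\pm[w_{ij}w_{kl}-w_{kl}w_{ij}],\\
[w_{1\nu(1)}]\cdots[w_{n\nu(n)}]=\sgn(\nu)\,[w_{1\nu(1)}\cdots w_{n\nu(n)}],
\end{gather*}
the last sign being $\prod_{i<j}\sigma(t_i,t_j)\sigma(t_{\nu(i)},t_{\nu(j)})$. So $w$ satisfies the relations in (a) if and only if $[w]$ satisfies those of $SU_{-1}(n)$.

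Taking $w=v$, and then $w=[u]$, we obtain graded $*$-algebra maps
$$\rep(SU_{-1}(n))\to\rep(SU(n))^\sigma,\quad u\mapsto[v],\qquad\qquad \rep(SU(n))\to\rep(SU_{-1}(n))^\sigma,\quad v\mapsto[u].$$
One sees on the generators that the twist of the second is inverse to the first, and that the first respects the comultiplications.
\end{proof}

\begin{proposition}\label{full}
If $G\subset SU_{-1}(n)$ is a quantum subgroup with $\Gamma_G=\Gamma$, then $G\simeq K_{-1}$, via $u\mapsto[v]$, for a compact group $K$ with $\Gamma\subset K\subset SU(n)$.
\end{proposition}

\begin{proof}
Write $\rep(G)=\rep(SU_{-1}(n))/I$. For $g,h\in\Gamma$, the automorphism $u\mapsto guh$ descends to $\rep(G)$, where it is given by $a\mapsto\varepsilon_g(a_1)a_2\varepsilon_h(a_3)$. So $I$ is stable under $\Gamma\times\Gamma$, and is therefore spanned by homogeneous elements.

By Lemma \ref{iso} we may view $I$ as a subspace of $\rep(SU(n))$. Twisting leaves the coalgebra unchanged, and on homogeneous elements it changes the product, the involution and the antipode only by signs. Hence $I$ is also a Hopf $*$-ideal of $\rep(SU(n))$. By (b), its zero set is a compact subgroup $K$. This subgroup is stable under translation by $\Gamma$, so it contains $\Gamma$, and $\rep(G)\simeq\rep(SU(n))^\sigma/I=\rep(K)^\sigma$.
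\end{proof}

\section{Quantum subgroups of $SU_{-1}(3)$}

We begin with the lemma announced in the introduction, in which $n$ is arbitrary and the indices need not be distinct.

\begin{lemma}\label{key}
Let $G\subset SU_{-1}(n)$ be a quantum subgroup. If $u_{ik}u_{jl}\ne0$ in $\rep(G)$, then
$$e_ie_j\in\Gamma_G\iff e_ke_l\in\Gamma_G .$$
\end{lemma}

\begin{proof}
Put $x=u_{ik}u_{jl}$, $g=e_ie_j$ and $h=e_ke_l$. Two applications of \eqref{matrel} give $ux=x\,guh$, whence
$$u\,hx\,u^*=gx,\qquad u^*gx\,u=hx .$$
Suppose that $h\in\Gamma_G$. Then $\rep(G)$ is a left module over itself for the twisted adjoint action
$$a\cdot y=\varepsilon_h(a_2)\,a_1\,y\,S(a_3).$$
Entry by entry, we have $u\cdot x=u\,hx\,u^*=gx$. Since $u^*=u^{-1}$, it follows that $u^*\cdot x=g^{-1}x$. The entries of $u$ and $u^*$ generate $\rep(G)$, so $\C x$ is a one-dimensional submodule. The corresponding algebra map $\rep(G)\to\C$ sends $u$ to $g$, and thus $g\in\Gamma_G$.

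For the converse, argue in the same way with the right action $y\cdot a=\varepsilon_g(a_2)\,S(a_1)\,y\,a_3$, for which $x\cdot u=u^*gx\,u=hx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\Gamma=\{1,e_1e_2,e_1e_3,e_2e_3\}$, so $\Gamma_G$ has order $1$, $2$ or $4$.

\smallskip
\emph{Order $1$.} Lemma \ref{key} gives $u_{ik}u_{jk}=0=u_{ki}u_{kj}$ whenever $i\ne j$. These are the only products that carry a minus sign in \eqref{rel}, so the entries of $u$ commute with each other. They then commute with the entries of $u^{-1}=u^*$ as well, and $\rep(G)$ is commutative. This case is excluded by hypothesis.

\smallskip
\emph{Order $2$.} Write $\Gamma_G=\{1,e_ae_b\}$, with $\{a,b,c\}=\{1,2,3\}$. Lemma \ref{key} gives
$$u_{ck}u_{ij}=0=u_{kc}u_{ij}\qquad\text{for all } i,j,k\in\{a,b\}.$$
Each term of $D$ is a product of three commuting factors, at least one of which is a $u_{ij}$ with $i,j\in\{a,b\}$. Hence $u_{ck}=u_{ck}D=0$ and $u_{kc}=u_{kc}D=0$ for $k\in\{a,b\}$.

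Thus $u$ is block diagonal, with unitary blocks $u'=(u_{ij})_{i,j\in\{a,b\}}$ and $u_{cc}$. The relation $D=1$ becomes $u_{cc}^*=u_{aa}u_{bb}+u_{ab}u_{ba}$, so the entries of $u'$ generate the $*$-algebra $\rep(G)$. They satisfy \eqref{rel}, and sending the fundamental matrix of $U_{-1}(2)$ to $u'$ defines a surjective Hopf $*$-algebra map $\rep(U_{-1}(2))\to\rep(G)$. This is (2).

\smallskip
\emph{Order $4$.} Proposition \ref{full} gives (1).
\end{proof}

We end with a consequence of Lemma \ref{key} in higher dimension, which for $p=3$ is \cite[Corollary 5.4]{by}. The double counting in its proof is modelled on the familiar argument that quantum automorphisms of a graph preserve the degrees of the vertices.

\begin{corollary}
Let $p$ be an odd prime, and let $G\subset SU_{-1}(p)$ be a non-classical quantum subgroup whose action on $\C^p$ is irreducible. Then $G\simeq K_{-1}$ for a compact group $K$ with $\Gamma\subset K\subset SU(p)$, and the action of $K$ on $\C^p$ is irreducible.
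\end{corollary}

\begin{proof}
Write $i\sim j$ when $e_ie_j\in\Gamma_G$. This is an equivalence relation; let $n_i$ be the size of the class of $i$. By Lemma \ref{key}, a product $u_{ik}u_{jl}$ vanishes if exactly one of the conditions $j\sim i$ and $l\sim k$ holds. Since $u$ is unitary with normal entries, we get
$$n_iu_{ik}=\sum_{j\sim i}\sum_{l}u_{ik}u_{jl}u_{jl}^*=\sum_{l\sim k}\sum_{j}u_{ik}u_{jl}u_{jl}^*=n_ku_{ik}.$$
So $\diag(n_1,\dots,n_p)$ commutes with $u$, and by irreducibility it is scalar. All the classes therefore have the same size, which is $1$ or $p$.

If the size were $1$, then $G$ would be classical, as in the first case of the previous proof. So $\Gamma_G$ contains all the $e_ie_j$, which generate $\Gamma$, and Proposition \ref{full} applies. Finally, $v$ and $[v]$ commute with the same complex matrices, so $K$ acts irreducibly.
\end{proof}

\end{document}
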